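# The Error Term for the Stable Commutator Length of a Random Word

Claude

*Autonomous unpublished manuscript*

**Abstract:** Calegari and Walker proved that a random reduced word $v$ of length $n$ in the commutator subgroup of a free group of rank $k$ has stable commutator length asymptotic to $n\log(2k-1)/(6\log n)$. They left the size of the error open. We prove that it is $O(n/\log^2 n)$. In fact, $n/\mathrm{scl}(v)$ stays within an absolute constant of $6\log_{2k-1}n$. This order of error is attained in rank two and in all large ranks. In the limit of large rank we identify the second term through an extremal problem on trivalent graphs, and we find that it oscillates with $\log n$.

**Contents**

1. Introduction
2. The Fatgraph of a Random Word
3. The Lengths of Edges
4. The Branching Process of Tripods
5. The Error Term
6. Sharpness of the Error Term

## 1. Introduction

The commutator length $\mathrm{cl}(g)$ of a group element is the least number of commutators whose product is $g$. Its stable commutator length is $\mathrm{scl}(g)=\lim \mathrm{cl}(g^j)/j$. In 1981, Marc Culler showed that commutator length in a free group can be computed from labelled fatgraphs [6]. In 2009, Danny Calegari proved that scl in a free group is rational and is realized by an extremal surface [3]. Calegari and Joseph Maher then found that a random element of length $n$ has scl of order $n/\log n$ [4].

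In 2013, Calegari and Alden Walker determined the leading constant [5]. Their Random Rigidity Theorem says that, in rank $k$,
$$\mathrm{scl}(v)=\frac{n\log(2k-1)}{6\log n}+o\Big(\frac n{\log n}\Big).$$
They observed that the convergence is very slow and proposed a heuristic correction. They recorded in their introduction that they could neither justify this correction nor obtain a precise asymptotic estimate of the error. To our knowledge, their error term has not been improved since.

Two things stand in the way of a sharp estimate. The lower bound of [5] counts combs of bounded size in a fatgraph. We need trees of unbounded size, which can use the same part of the word many times. The upper bound of [5] glues tripods that have polynomially many possible neighbors, so that uniform weights nearly balance. At our scale the expected number of neighbors is bounded. We therefore weight each tripod by the number of large trees that grow out of it. These weights form a martingale, and its convergence gives the balance we need.

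Here are the results. Let $F$ be free of rank $k\ge2$, and put
$$q=2k-1,\qquad m=\log_q n .$$
For even $n$, let $v$ be uniform among reduced words of length $n$ in $[F,F]$. The Main Theorem (Theorem 3) says that, with probability $1-O(e^{-n^{1/4}})$,
$$\Big|\frac n{\mathrm{scl}(v)}-6m\Big|\le 75 .$$
Theorem 4 shows that $n/\mathrm{scl}(v)-6m$ does not tend to zero in rank two. Theorem 5 describes it in the limit $k\to\infty$. Theorem 6 shows that in large rank it is close to $0$ when $m$ is slightly above an even integer, and close to $-2$ when $m$ is slightly above an odd integer. So in large rank no constant correction to $6m$ can be right.

We do not determine the exact second coefficient in any fixed rank, and we do not prove sharpness in the intermediate ranks.

Tripods, joints and combs come from [5]. The ordering by multiplicity in Lemma 3 is adapted from Ollivier's work on random groups [9]. The martingale of Section 4 is a relative of the partition functions of Derrida and Griffiths [7].

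## 2. The Fatgraph of a Random Word

Throughout, $w$ is a uniform reduced word of length $n$, with no condition on its homology. Positions in $w$ lie between letters, and $w[p,p']$ is the subword between positions $p$ and $p'$. "Whp" means with probability tending to $1$ as $n\to\infty$. Implied constants may depend on $k$ and on other fixed parameters. We write $f_+=\max(f,0)$ and $f_-=\max(-f,0)$.

### 2.1. Removing the Conditioning

Let $Q$ be the set of functions $\psi:F\to\mathbb R$ with
$$|\psi(gh)-\psi(g)-\psi(h)|\le1,\qquad \psi(g^{-1})=-\psi(g),$$
whose homogenization $\bar\psi(g)=\lim\psi(g^j)/j$ vanishes on the generators. Then $|\psi-\bar\psi|\le1$ and $|\psi(g)|\le2|g|$. Put
$$S(g)=\tfrac14\sup_{\psi\in Q}\bar\psi(g).$$
Bavard duality says that $S=\mathrm{scl}$ on $[F,F]$. This form of it, with the defect measured before homogenizing, is in [1] and in [2, Lemma 2.69 and the proof of Theorem 2.70]. Our normalizations cost nothing, since we may antisymmetrize $\psi$ and subtract a homomorphism.

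Multiplying by a power of a generator changes $S$ by $O(1)$. Replacing a subword $g$ by $g'$ changes it by $O(1+|g|+|g'|)$.

**Lemma 1.** *Each of $S(w)$ and $\mathrm{scl}(v)$ is within $n^{2/3}$ of $\mathbb E S(w)$ with probability $1-O(e^{-n^{1/4}})$.*

Proof: The letters of $w$ form a Markov chain. Two copies started at different letters can be coupled to meet with probability at least $2/3$ at each step. So the martingale obtained from $S(w)$ by revealing letters in order has bounded increments. Azuma's inequality bounds the probability of a deviation $n^{2/3}$ by $2e^{-cn^{1/3}}$ for some $c>0$.

By Sharp's theorem [10, Theorem 1], $\mathbb P(w\in[F,F])$ is asymptotic to a positive multiple of $n^{-k/2}$ for even $n$. The bound therefore survives the conditioning. ∎

It is thus enough to study the numbers
$$\Delta(n)=\frac n{\mathbb E S(w)}-6m .$$

**Lemma 2.** *Fix a union of $I$ intervals of $w$ containing $\Lambda$ letters in all. An event on which these letters are determined by the remaining letters has probability at most $(4/3)^Iq^{-\Lambda}$.*

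Proof: The remaining letters form at most $I+1$ reduced words. They can be chosen in at most $(1+1/q)^{I+1}q^{n-\Lambda}$ ways, and there are $(1+1/q)q^n$ reduced words of length $n$. ∎

As observed in [5], a subword of a reduced word shares no letter with a copy of its inverse, because the overlap would be its own inverse.

### 2.2. Fatgraphs and Their Trees

Let $n_1,\dots,n_k$ be the exponent sums of the generators $a_1,\dots,a_k$ in $w$. Let $w'$ be the cyclic reduction of $wa_1^{-n_1}\cdots a_k^{-n_k}$. Then $\mathrm{scl}(w')=S(w)+O(1)$.

Whp $\sum|n_i|\le n^{2/3}$. By Lemma 2, whp no subword of $w$ of length at least $3m$ is a power of a letter or has its inverse in $w$. Assume these events. Then $w'$ has length $n'=n+O(n^{2/3})$. It consists of a subword $w_0$ of $w$, of length $n-O(n^{2/3})$, and at most $k$ powers of distinct generators. It follows that no subword of $w'$ of length at least $m^2$ has its inverse in $w'$.

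A fatgraph is a graph with a cyclic order at each vertex, and it thickens to a surface. By [3, 6] (see [5, §3]), there is a fatgraph $Y$ with the following properties. The two sides of each edge carry inverse words, the boundary covers $w'$ with some positive degree $N$, and $\mathrm{scl}(w')=-\chi(Y)/2N$.

We make $Y$ trivalent by inserting edges of length zero. At each vertex we use a zigzag triangulation of the dual polygon, so that each old corner becomes at most three corners.

Write $\ell(e)$ for the length of a directed edge, $\bar e$ for its reverse, and $\langle\cdot\rangle$ for the average over directed edges. Let $Le$ and $Re$ be the left and right continuations of $e$. Both $L$ and $R$ are permutations of the directed edges, so they preserve averages. Put
$$x(e)=\ell(e)-m/2,\qquad u(e)=x(Le)+x(Re).$$
We have $\ell\le m^2$. Counting edges gives $\mathrm{scl}(w')=n'/(12\langle\ell\rangle)$. By Lemma 1, whp
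$$\Delta(n)=12\langle x\rangle+o(1).\tag{1}$$

A *tree rooted at $e$* is a finite set $\tau$ of words in $L,R$ that is closed under deleting the letter applied last. We identify each word with the edge obtained by applying it to $e$, counted with multiplicity.

Let $V=|\tau|\ge1$. In the universal cover of $Y$, the heads of these edges, together with all incident edges, form a planar tree. It has $V$ trivalent vertices and $2V+1$ edges, and its total length is
$$\ell(e)+mV+\sum_\tau u.\tag{2}$$
Its thickening is bounded by $V+2$ arcs, which we call *strands*. Every strand contains a corner.

A planar tree with edge lengths is a *pattern*. A *realization* of a pattern sends each strand to an interval of $w$ of the same length, so that the two sides of every edge spell inverse words. The intervals may overlap.

In Lemmas 3 and 5 we will declare certain positions of $w$ *exceptional*. We also declare exceptional the positions of $w'$ that lie outside $w_0$ or within $m^7$ of an end of $w_0$. Whp there will be $O(n^{1-\eta})$ exceptional positions for some $\eta>0$.

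Call a tree *ordinary* if $V\le m^3$ and none of its corners is exceptional. Its strands have length at most $3m^5$, so it gives a realization in $w$. Each position carries at most $3N$ corners, and $Y$ has at least $Nn'/m^2$ directed edges. Since words in $L,R$ act as permutations, we obtain the following.

**(O)** *Fix a list of at most $m^3$ words in $L,R$. For all but a proportion $O(n^{-\eta/2})$ of the edges $e$, every tree rooted at $e$ that uses only these words is ordinary.*

## 3. The Lengths of Edges

Fix $0<\delta\le1/20$, and set
$$\sigma=\frac2{1-q^{-\delta}},\qquad\gamma=\log_q(16\sigma^2).$$
We subtract from $u$ a penalty that will pay for recording the lengths of edges:
$$y(e)=u(e)-\delta\big(|x(e)|+|x(Le)|+|x(Re)|\big)-\gamma .$$
Define $G_0=0$ and
$$G_{h+1}(e)=\big(y(e)+G_h(Le)+G_h(Re)\big)_+ .\tag{3}$$
Thus $G_h(e)$ is the largest value of $\sum_\tau y$ over trees rooted at $e$ whose words have length less than $h$. The empty tree is allowed.

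**Theorem 1.** *For every fixed $h$, whp*
$$\langle y\rangle+\langle G_h\rangle\le o(1)\,\big(1+\langle|x|\rangle\big).\tag{4}$$
*In particular, whp*
$$3\langle x\rangle+\tfrac1{40}\langle|x|\rangle\le2\gamma+o(1).\tag{5}$$

The proof takes three lemmas. The first two control large values of $G_h$, and the third controls the rest.

### 3.1. Trees That Overlap Themselves

**Lemma 3.** *Whp every ordinary tree satisfies $\sum_\tau u\le2m+6Vm^{1/4}$.*

Proof: First let $V\le m^{3/4}$. Given a realization, call the components of the union of its strands *regions*. Order the regions so that the numbers of strands in them satisfy $r_1\ge\dots\ge r_s$, and put $r_{s+1}=0$.

Order the letters first by region and then from left to right. Mark the later side of every edge, and let $b_i$ be the number of marked letters in region $i$. A strand uses each letter at most once, so the total length of the tree is at most $\sum r_ib_i$.

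The pattern, the ordered partition of strands into regions, and the offsets within regions together have $m^{O(V)}=n^{o(1)}$ possibilities. Fix one, and suppose that
$$b_1+\dots+b_j\ge(j-\tfrac12)m .$$
Consider the disjoint placements of the first $j$ regions in $w$ for which all edges with both sides in these regions match. Every marked letter in them is the inverse of an earlier letter. By Lemma 2, the expected number of such placements is at most
$$n^{j+o(1)}q^{-(j-1/2)m}=n^{1/2+o(1)}.$$
Declare exceptional every position covered by such a placement. Whp there are at most $n^{2/3}$ of them.

For an ordinary tree we now have $b_1+\dots+b_j\le jm$ for every $j$. Hence
$$\sum_i r_ib_i=\sum_j(r_j-r_{j+1})(b_1+\dots+b_j)\le m\sum_i r_i=m(V+2).$$
By (2), $\sum_\tau u\le2m$.

A larger tree splits into at most $1+3Vm^{-3/4}$ trees with at most $m^{3/4}$ vertices each. To see this, repeatedly remove a minimal branch with at least $m^{3/4}/3$ vertices. Adding the bounds proves the lemma. ∎

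**Lemma 4.** *For fixed $h$, whp $\langle G_h\mathbf 1_{G_h>\sqrt m}\rangle\le4\langle|x|\rangle+o(1)$.*

Proof: Let $H_0=G_h\mathbf 1_{G_h>\sqrt m}$ and $D=\lceil2\log_2m\rceil$. Define
$$H_{i+1}(e)=\big(H_i(Le)+H_i(Re)-2u_-(e)\big)_+ .$$
Averaging and iterating gives
$$\langle H_D\rangle\ge2^D\big(\langle H_0\rangle-2\langle u_-\rangle\big).\tag{6}$$

Suppose $H_D(e)>0$, and unroll the recursion through its positive terms. We obtain paths from $e$ to some descendants $f$ of generation $D$ with $H_0(f)>\sqrt m$. Let $\Sigma$ be the sum of these values $H_0(f)$. Then $H_D(e)=\Sigma-2\sum u_-$, where the last sum is over their proper ancestors.

Attach at each $f$ a tree realizing $G_h(f)$. Since $u\ge y$, the resulting tree $\tau$ satisfies
$$\sum_\tau u\ge\Sigma/2,\qquad V\le(D+2^h)\,\Sigma/\sqrt m .$$
If $\tau$ is ordinary, Lemma 3 gives $\Sigma/2\le2m+o(\Sigma)$, and so $H_D(e)\le5m$.

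Only $2^{D+h}\le m^3$ words are involved, and always $H_D\le m^6$. Property (O) therefore gives $\langle H_D\rangle\le6m$. Now use (6) and $\langle u_-\rangle\le2\langle|x|\rangle$. ∎

### 3.2. Combs

Call $e$ *calm* if $|x|\le m^{3/4}$ on $e$ and on its descendants up to generation $h$. Put $B=G_h\mathbf 1_{\rm calm}$.

**Lemma 5.** *For fixed $h$, whp $\langle y\rangle+\langle B\rangle\le2/m$.*

Proof: List the vertices of a pattern depth first, taking $R$ before $L$. The first vertex brings three strands, and each later vertex brings one. The *base* of a strand is its first corner in this list. In a realization, two strands are *near* if their bases are within $m^7$.

We first count the following realizations with $V\le m^3$.

(i) No two strands are near, and $\sum y\ge2m$.

(ii) The last strand is near an earlier one, no two earlier strands are near, and $\sum y\ge-\delta m/8$. When $V=1$, any of the three strands may be taken as the last.

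(iii) $V=1$, the three strands are pairwise near, and $\sum y\ge-\delta m/8$.

In cases (i) and (ii), a given placement of the strands is a realization with probability at most $(4/3)^{2V+1}q^{-\Lambda}$, where $\Lambda$ is the total length. In case (i) this is immediate from Lemma 2.

In case (ii), the last strand is matched to intervals $I$ and $J$ on two different earlier strands. It meets at most one earlier strand, so we may assume that it misses $J$. For each other edge, regard one side as determined by the other. The partner of $I$ misses $I\cup J$, and the partner of $J$ misses $J$. So we can next determine $I$ and then $J$, and Lemma 2 applies again.

Consider patterns with root $e$ and $\sum y\ge W$. By (2) and the inequality $\ell(e)+\delta|x(e)|\ge\delta m/2$,
$$\Lambda\ge\delta m/2+mV+W+\gamma V+\delta\sum_{f\ne e}|x(f)|,$$
where $f$ runs over the other $2V$ edges. There are at most $4^V$ shapes and $m^2+1$ root lengths, and $\sum_\ell q^{-\delta|\ell-m/2|}\le\sigma$. Hence
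$$\sum_{\rm patterns}n^{V+2}(4/3)^{2V+1}q^{-\Lambda}\le O(m^2)\,n^{2-\delta/2}q^{-W}\sum_V\Big(\frac{64\sigma^2}{9q^{\gamma}}\Big)^V .$$
The ratio in the last sum is $4/9$.

Taking $W=2m$ shows that whp there is no realization of kind (i). In case (ii) the last strand has at most $m^{11}$ positions instead of $n$. The expected number is therefore at most $m^{O(1)}n^{1-3\delta/8}$. In case (iii) some edge has length at least $m/3$, so the expected number is at most $m^{O(1)}n^{2/3}$. Declare exceptional all positions covered by realizations of kinds (ii) and (iii).

Now suppose that the inequality of the lemma fails. Then
$$\phi(e)=y(e)+B(Re)-1/m$$
has average greater than $1/m$. Call $e$ *good* if $\sum_{i<j}\phi(L^ie)\ge0$ for all $j$.

We use the standard proof of the maximal ergodic lemma. On an $L$-orbit with nonnegative total, let $M(e)=\min_{j\ge0}\sum_{i<j}\phi(L^ie)$. Then $\phi(e)+M(Le)-M(e)$ vanishes if $e$ is not good, and is at most $\phi(e)$ if $e$ is good. Summing gives $\langle\phi\rangle\le\langle\phi\mathbf 1_{\rm good}\rangle$. Since $\phi\le3m^2$, a proportion at least $1/(3m^3)$ of the edges is good.

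For a good $e$, form a comb from the edges $L^ie$ with $0\le i<\lceil2m^2\rceil$. At each calm edge $RL^ie$, attach a tree realizing $G_h$. The resulting tree has $\sum y\ge2m$. Each attached tree has $\sum|y|=O(m^{3/4})$, so every initial segment of the depth-first list has $\sum y\ge-O(m^{3/4})$.

By (O), we may choose $e$ so that this tree is ordinary. If it has no near strands, it is of kind (i). Otherwise its shortest initial segment with near strands is of kind (ii) or (iii). Each case is a contradiction. ∎

### 3.3. Proof of Theorem 1

The proportion of edges that are not calm is $O(m^{-3/4}\langle|x|\rangle)$. Also
$$G_h\le B+\sqrt m\,\mathbf 1_{\rm not\ calm}+G_h\mathbf 1_{G_h>\sqrt m}.$$
Lemmas 4 and 5 therefore give, for every fixed $h$, whp
$$\langle y\rangle+\langle G_h\rangle\le5\langle|x|\rangle+1 .$$
The right side does not depend on $h$. On the other hand, (3) gives
$$\langle y\rangle+\langle G_{h+1}\rangle\ge2\big(\langle y\rangle+\langle G_h\rangle\big).$$
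Hence $\langle y\rangle+\langle G_h\rangle\le2^{-j}(5\langle|x|\rangle+1)$ whp, for every fixed $j$. This is (4).

At a vertex, each of the three values of $2x$ is a signed sum of the three incoming values of $u$. So $\langle|u|\rangle\ge\frac23\langle|x|\rangle$. Since $G_1\ge u_+-(u-y)$ and $\langle u\rangle=2\langle x\rangle$,
$$\langle y\rangle+\langle G_1\rangle\ge3\langle x\rangle+\big(\tfrac13-6\delta\big)\langle|x|\rangle-2\gamma .$$
As $\frac13-6\delta\ge\frac1{30}$, inequality (5) follows from (4). ∎

## 4. The Branching Process of Tripods

A *scheme* consists of the following data:

- a finite set $\mathcal A$ of labels with an involution $a\mapsto\bar a$;
- integer weights $z(a)=z(\bar a)$;
- a cyclically invariant probability $\nu$ on $\mathcal A^3$ whose marginal satisfies $\pi(a)=\pi(\bar a)>0$.

The measure $\nu$ describes the labels of the three edges leaving a vertex. Put
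$$\bar z=\sum_a\pi(a)z(a),\qquad P(b,c\,|\,a)=\frac{\nu(\bar a,b,c)}{\pi(a)},\qquad\kappa=\frac{(q-1)^2}{q(q+1)}\ge\frac13 .$$
The scheme is *stable at $t\in\mathbb R$* if there are numbers $s_a>0$ such that, for all $a$,
$$1+\sum_{i,j}\frac{q^{i+j-t}}{\kappa}\Big(\sum_{z(b)=i,\ z(c)=j}P(b,c\,|\,a)\sqrt{s_bs_c}\Big)^2<s_a .\tag{7}$$

**Theorem 2.** *Fix a scheme that is stable at $t$, and let $\ell_0=\lfloor(m-t)/2\rfloor$. Then*
$$6m+\Delta(n)\ge12(\ell_0+\bar z)-o(1).$$

For the rest of this section, $i$ and $j$ range over $z(\mathcal A)$, and
$$\lambda_{ij}=\kappa\,n\,q^{-2\ell_0-i-j}.$$
This number lies between $\kappa q^{t-i-j}$ and $q^2$ times that. A quantity is *negligible* if it is $O(m^{-C})$ for every $C$.

### 4.1. The Martingale

Consider a branching process in which each individual has, independently for each type $(i,j)$, a Poisson number of ordered pairs of children, with mean $\lambda_{ij}$. For an individual $e$, define $Z_0(e,a)=1$ and
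$$Z_{r+1}(e,a)=\sum_{i,j}\frac1{\lambda_{ij}}\sum_{(f,g)}\ \sum_{z(b)=i,\ z(c)=j}P(b,c\,|\,a)\,Z_r(f,b)\,Z_r(g,c).\tag{8}$$
Here $(f,g)$ runs over the pairs of children of $e$ of type $(i,j)$. By induction, $Z_r(e,a)$ is a martingale in $r$ with mean $1$.

**Lemma 6.** *There is $\theta<1$ such that, uniformly in $n$ and $r$, we have $\mathbb EZ_r^2=O(1)$ and $\mathbb E(Z_{r+1}-Z_r)^2=O(\theta^r)$.*

Proof: Let $C_r(a,a')=\mathbb E\,Z_r(e,a)Z_r(e,a')$. The covariance formula for Poisson sums gives $C_{r+1}=\Phi(C_r)$, where
$$\Phi(C)(a,a')=1+\sum_{i,j}\frac1{\lambda_{ij}}\sum P(b,c\,|\,a)P(b',c'\,|\,a')\,C(b,b')\,C(c,c').$$
The inner sum is over $z(b)=z(b')=i$ and $z(c)=z(c')=j$. All inequalities below are entrywise.

Let $C^*(a,a')=\sqrt{s_as_{a'}}$. By (7) and Cauchy–Schwarz, $\Phi(C^*)\le C^*-\epsilon$ for some $\epsilon>0$ independent of $n$. So $C_r$ increases to a fixed point $C_\infty$, and $U=C^*-C_\infty\ge\epsilon$.

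The map $\Phi$ is quadratic with nonnegative coefficients. Its derivative $\Phi'$ at $C_\infty$ therefore satisfies
$$\Phi'U\le\Phi(C^*)-C_\infty\le U-\epsilon\le\theta U,\qquad \theta=1-\epsilon/\max_as_a,$$
and also $C_\infty-C_{r+1}\le\Phi'(C_\infty-C_r)$. Hence $C_\infty-C_r=O(\theta^r)$. Finally, $\mathbb E(Z_{r+1}-Z_r)^2$ is a diagonal entry of $C_{r+1}-C_r$. ∎

From now on $r=\lceil K\log m\rceil$, with the constant $K$ chosen so that $\theta^r\le m^{-16}$.

### 4.2. Comparing with the Random Word

Divide $w$ into *blocks* of length $T=\lceil2^{\sqrt m}\rceil$, separated by gaps of length $\lceil m^2\rceil$. The number of blocks is $n_0=(n/T)(1-O(m^2/T))$. The chain of letters mixes exponentially fast. At negligible cost in total variation, we may therefore assume that the blocks are independent uniform reduced words.

The positions of a block are the $T$ positions that precede its letters. A position is *interior* if it is at least $\sqrt T$ from both ends of its block.

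A *joint of weight $i$* is a pair $e=(p,p')$ of positions in different blocks such that, with $\ell=\ell_0+i$,
$$w[p,p+\ell]=w[p'-\ell,p']^{-1},$$
and this match extends at neither end. All letters involved must lie in the two blocks. The reverse joint is $\bar e=(p'-\ell,p+\ell)$.

A *tripod* is a triple $(p_1,p_2,p_3)$ for which $(p_1,p_2)$, $(p_2,p_3)$ and $(p_3,p_1)$ are joints. We identify it with this triple of joints. If $(\bar e,f,g)$ is a tripod, we call $(f,g)$ a pair of children of $e$. Formula (8) then defines $Z_r(e,a)$ for joints.

Two interior positions in different blocks form a joint of weight $i$ with probability exactly $\kappa q^{-\ell_0-i}$, even given one of the blocks. Indeed, we prescribe $\ell$ letters and forbid one continuation at each end.

A joint $e$ and a type $(i,j)$ pose a *query*: does a given position complete a tripod $(\bar e,f,g)$ with $f,g$ of weights $i,j$? The query prescribes a reduced word of length $2\ell_0+i+j$ and forbids one continuation at each end. An interior position of an independent block satisfies it with probability $\lambda_{ij}/n$. For any other position the probability is at most this.

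**Lemma 7.** *Condition on two given interior positions forming a joint $e$ of given weight. Up to negligible total variation, the first $r+1$ generations descended from $e$ and from $\bar e$ are independent copies of the branching process. The same holds for the four families of two joints $(p,p')$ and $(p,p'')$, where $p,p',p''$ are interior positions in three different blocks.*

Proof: Consider the following ideal experiment, starting from the two or three given blocks. Answer each query of type $(i,j)$ by a Poisson number of new blocks, with mean $\lambda_{ij}$. Each new block has a uniformly chosen marked position and is conditioned to satisfy the query there. Stop if a mark is not interior. Otherwise continue for $r+1$ generations.

The family trees are those of the branching process, and their expected size is $m^{O(1)}$. So except with negligible probability, there are at most $T^{1/4}$ new blocks and all marks are interior. Call such an outcome *clean* if its blocks are distinct words, and no query is satisfied in them except at the marks of its own answers.

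We first show that the outcome is clean except with negligible probability. Fix the family trees and the marks, and glue the blocks along their joints. Each new block is attached along a path and contributes two tails, so the result is a tree with labelled edges. Its letters can be revealed one at a time so that each value has conditional probability at most $1/2$.

Take two directed embedded paths of equal length whose directed edges differ at $m/3$ or more indices. If at some index they traverse one edge in opposite directions, they cannot spell the same word. Otherwise, equality of their words gives at least $m/3$ equations between letters on distinct edges. Each edge occurs in at most two equations. So at least $m/6$ letters are determined by earlier ones, and the probability of equality is at most $2^{-m/6}$.

The word of a query posed by a joint is spelled by a path with two legs, each of length $m/2+O(1)$. One leg lies on a tail of the newer block of that joint and runs against its orientation. Apart from $O(1)$ edges, this leg lies in no other block except the answers to queries of the same joint. So the preceding bound applies to the query and any position other than the marks of those answers. Each of those marks satisfies only its own type.

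The same bound shows that the blocks are distinct words. There are $T^{O(1)}$ comparisons in all, which proves the claim about clean outcomes.

Now fix a clean outcome with $d$ new blocks. Let $\Pi$ be the product of their unconditioned probabilities as words. Let $\Lambda=O(T^{1/4})$ be the sum of $\lambda_{ij}$ over all its queries. Given the initial blocks, its ideal probability is
$$e^{-\Lambda}(n/T)^d\,\Pi .$$
The same outcome occurs in $w$ if $d$ distinct blocks carry these words and no other block satisfies any of the queries. This has probability at least
$$(n_0-3-d)^d\,\Pi\,(1-\Lambda T/n)^{n_0}.$$
The ratio of this to the ideal probability is at least $1$ minus a negligible quantity. Summing over clean outcomes proves the lemma. ∎

### 4.3. Proof of Theorem 2

Put $\hat Z=\min(Z_r,m^8)$ and $N_i=\kappa n^2q^{-\ell_0-i}$. Note that $N_i$ has order $n^{3/2}$. Give a tripod whose joints $e_1,e_2,e_3$ have weights $i_1,i_2,i_3$ the mass
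$$\frac1{N_{i_1}\lambda_{i_2i_3}}\sum_{z(a_l)=i_l}\nu(a_1,a_2,a_3)\prod_{l=1}^3\hat Z(e_l,a_l).$$
This is cyclically invariant. Let $\rho(e)$ be the total mass of the tripods whose first joint is $e$. For $e$ of weight $i$, also put
$$\rho_0(e)=\frac1{N_i}\sum_{z(a)=i}\pi(a)\hat Z(e,a)\hat Z(\bar e,\bar a).$$
Then $\rho_0(e)=\rho_0(\bar e)$. Finally, let $W(p,i)$ be the sum of $\rho_0$ over joints $(p,p')$ of weight $i$, and let $\pi_i=\pi\{z=i\}$.

We claim that whp
$$\sum_e|\rho(e)-\rho_0(e)|\le m^{-3},\qquad\sum_{p,i}\Big|W(p,i)-\frac{\pi_i}n\Big|\le m^{-3}.\tag{9}$$

The formula for $\rho(e)$ is the formula for $\rho_0(e)$ with $\hat Z(\bar e,\bar a)$ replaced by one step of the recursion (8) applied to $\hat Z$. In the branching process, Lemma 6 gives
$$\mathbb E(Z_r-\hat Z)=O(m^{-8}),\qquad\mathbb E|Z_{r+1}-Z_r|=O(m^{-8}).$$
By independence, $N_i|\rho(e)-\rho_0(e)|$ therefore has mean $O(m^{-8})$ there.

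In $w$, this quantity is at most $O(m^{24})(1+d(e))$, where $d(e)$ counts the tripods with first joint $e$. Given that $e$ is a joint, the mean of $d(e)$ is at most its mean in the branching process. So the contribution of $d(e)$ when the coupling of Lemma 7 fails is at most the corresponding Poisson contribution, which is negligible. Pairs that are not interior also contribute negligibly. The first sum in (9) thus has mean $O(m^{-8})$.

For interior $p$, the two parts of Lemma 7 give
$$\mathbb E\,nW(p,i)=\pi_i+O(m^{-8}),\qquad\mathbb E\,(nW(p,i))^2\le\pi_i^2+O(m^{-8}).$$
Here partners that are not interior contribute negligibly, since $\hat Z\le m^8$. Two partners in the same block contribute $O(m^{32}Tn^{-1/2})$ to the second moment. Hence $\mathbb E|nW(p,i)-\pi_i|=O(m^{-4})$.

The other positions $p$ form a negligible proportion and satisfy $\mathbb E\,nW(p,i)=O(m^{16})$. Markov's inequality now proves (9).

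Assume (9) and take any $\psi\in Q$. Let $g_p=w[0,p]$, and define
$$\beta(p,p')=\psi(g_pg_{p'}^{-1})-\psi(g_p)+\psi(g_{p'}).$$
Then $|\beta|\le1$, and the sum of $\beta$ over the three joints of a tripod is at most $1$. Summing against the masses of the tripods gives
$$3\sum_e\rho(e)\beta(e)\le\sum_e\rho(e)=1+O(m^{-3}).\tag{10}$$

For a joint $e=(p,p')$ of length $\ell$, we have $g_{p+\ell}\,g_{p'-\ell}^{-1}=g_pg_{p'}^{-1}$. Therefore
$$\beta(e)+\beta(\bar e)=\big(\psi(g_{p+\ell})-\psi(g_p)\big)+\big(\psi(g_{p'})-\psi(g_{p'-\ell})\big).$$
Each bracket is $O(m)$. Using the symmetry of $\rho_0$, then (9), and then telescoping, we get
$$\sum_e\rho_0(e)\beta(e)=\sum_{p,i}W(p,i)\big(\psi(g_{p+\ell_0+i})-\psi(g_p)\big)=\frac{\ell_0+\bar z}n\,\psi(w)+O(m^{-2}).$$
Together with (9) and (10), this bounds $\psi(w)$ uniformly over $Q$. So whp
$$S(w)\le\frac{n\,(1+O(m^{-2}))}{12(\ell_0+\bar z)} .$$
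Lemma 1 finishes the proof. ∎

## 5. The Error Term

**Theorem 3 (Main Theorem).** *For every $k\ge2$ we have $-27-o(1)\le\Delta(n)\le73+o(1)$. If $n$ is even and $v$ is uniform among reduced words of length $n$ in $[F,F]$, then with probability $1-O(e^{-n^{1/4}})$,*
$$\mathrm{scl}(v)=\frac n{6m+\Delta(n)}+O(n^{2/3})=\frac{n\log(2k-1)}{6\log n}+O\Big(\frac n{\log^2n}\Big).$$

Proof: Take $\delta=1/20$. The constant $\gamma$ decreases with $q$, and it is less than $9.12$ when $q=3$. By (1) and (5),
$$\Delta(n)\le8\gamma+o(1)\le73+o(1).$$

The scheme with a single label, of weight $0$, satisfies (7) with $s=2$ whenever $\kappa q^t>4$. This holds for $t=5/2$. Then $\ell_0>m/2-9/4$, and Theorem 2 gives $\Delta(n)\ge-27-o(1)$.

The statement about $v$ follows from Lemma 1. ∎

The same precision passes to the simplicial volume $\|G_v\|$ of the one-relator group with relator $v$. Heuer and Löh [8] proved that
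$$(1-6/N)\,4\,\mathrm{scl}(v)\le\|G_v\|<4\,\mathrm{scl}(v)$$
when the relator satisfies $C'(1/N)$ with $N\ge6$. By Lemma 2 and Sharp's theorem, whp the cyclic reduction of $v$ has length $n-O(\log n)$ and pieces of length $O(\log n)$. So whp $\|G_v\|=4n/(6m+O(1))$, which sharpens the first-order formula of [8].

## 6. Sharpness of the Error Term

By Theorem 3, the error $\mathrm{scl}(v)-n/(6m)$ equals $-(\Delta(n)+o(1))\,n/(36m^2)$. It has order exactly $n/\log^2n$ along any sequence on which $\Delta(n)$ stays away from zero.

### 6.1. Rank Two

**Theorem 4.** *Let $k=2$. If $j$ is large and $117\cdot9^j\le n\le120\cdot9^j$, then $\Delta(n)\ge1/4$.*

Proof: We use positive integers as labels, with $z(a)=a$ and the trivial involution. Call $1$ *low* and the other labels *high*.

Choose which entries of a triple are high as follows. The all-high arrangement has probability $3/15$. Each arrangement with two high entries has probability $3/15$, and each arrangement with one has probability $1/15$. An entry is then high with probability $2/3$.

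Give the high entries independent values with law $\omega(i)=\frac{12}5\,i\,3^{-i}$ for $i\ge2$. This law has mean $14/5$, and $\sum\omega(i)^23^i=168/25$. Thus $\bar z=11/5$.

Take $3^t=117$, so that $\kappa q^t=39$. Let $s_a=3$ for the low label and $s_a=2$ for the high labels. Put $X=3\cdot3=9$ and $X'=2\cdot168/25=13.44$. For a high label and for the low label, the left side of (7) is respectively
$$1+\frac{9X'^2+18XX'+X^2}{100\cdot39}<1.996,\qquad 1+\frac{9X'^2+2XX'}{25\cdot39}<2.92 .$$
So (7) holds. If we truncate $\omega$ far out and renormalize, we obtain a finite scheme that is stable at $t$, with $\bar z$ arbitrarily close to $11/5$.

For the given $n$ we have $\ell_0=j$. Theorem 2 now gives the result, since $12\cdot\frac{11}5-6\log_3120>0.253$. ∎

### 6.2. Large Rank

Consider a finite trivalent graph with integer weights $z$ on its undirected edges. Loops and multiple edges are allowed. Call the weighting *$t$-admissible* if there is a function $g\ge0$ on directed edges such that
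$$g(e)\ge z(Le)+z(Re)-t+g(Le)+g(Re)\quad\text{for all }e.\tag{11}$$
Let $\mu(t)$ be the supremum of $\langle z\rangle$ over all graphs and all $t$-admissible weightings.

The function $\mu$ is nondecreasing, and $\mu(t+2)=\mu(t)+1$. Averaging (11) gives $\langle g\rangle\le t-2\langle z\rangle$. Together with the constant weightings, this shows that
$$\lfloor t/2\rfloor\le\mu(t)\le t/2 .\tag{12}$$
The next theorem says that, away from the jumps of $\mu$, the periodic function $12\mu(m)-6m$ is the large-rank limit of $\Delta(n)$.

**Theorem 5.** *For every $\epsilon>0$ there is $k_0$ such that, for each $k\ge k_0$ and all large $n$,*
$$12\mu(m-\epsilon)-\epsilon\le6m+\Delta(n)\le12\mu(m+\epsilon)+\epsilon .$$

Proof: Let $\eta\le\epsilon/100$ be the reciprocal of a positive integer.

For the lower bound, choose for each $t\in\eta\mathbb Z\cap[0,2)$ a $t$-admissible weighting with $\langle z\rangle\ge\mu(t)-\eta$. It defines a scheme whose labels are the directed edges. We fix a cyclic order at each vertex and let $\nu$ be uniform on the cyclically ordered triples leaving a vertex.

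Put $s_a=2q^{g(a)}$. By (11), the left side of (7) at $t+\eta$ is at most $1+12q^{g(a)-\eta}$. So the scheme is stable at $t+\eta$ once $q^\eta>12$.

Given $m$, choose one of these $t$ and an integer $j$ with $m-2\eta<t+2j\le m-\eta$. Only finitely many schemes are involved, so Theorem 2 gives
$$6m+\Delta(n)\ge12\mu(m-2\eta)-12\eta-o(1).$$

For the upper bound, return to the fatgraph $Y$. By (1), Theorem 3, and (5) with $\delta=1/20$, whp $\langle|x|\rangle$ is bounded by an absolute constant. For fixed $\delta$ we have $\gamma\to0$ as $k\to\infty$. We can therefore choose $\delta$, and then $k_0$, so that
$$\langle u-y\rangle=3\delta\langle|x|\rangle+\gamma\le\eta^2 .$$

By (4), for every fixed $h$, whp $\langle G_h\rangle$ is bounded by an absolute constant. Since $G_h$ increases with $h$, some $h$ bounded in terms of $\eta$ has $\langle G_{h+1}-G_h\rangle\le\eta^2$. Put
$$\xi=(u-y)+(G_{h+1}-G_h)\ge0 .$$
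Then $\langle\xi\rangle\le2\eta^2$, and (3) gives
$$G_h(e)\ge\ell(Le)+\ell(Re)-m+G_h(Le)+G_h(Re)-\xi(e).$$

Start with the weights $\ell$. For every $e$ with $\xi(e)>\eta$, lower the weight of $Le$ by $\lceil\xi(e)\rceil\le2\xi(e)/\eta$. The average weight drops by at most $8\eta$. The new weighting is $(m+\eta)$-admissible, with $g=G_h$. Hence $\langle\ell\rangle\le\mu(m+\eta)+8\eta$, and (1) finishes the proof. ∎

### 6.3. The Second Term Is Not Constant

**Theorem 6.** *For every $\epsilon>0$ there is $\eta>0$ with the following property. For each sufficiently large $k$ and all large $n$,*
$$|\Delta(n)|\le\epsilon\ \text{ if }\ m\in2\mathbb Z+[\eta,2\eta],\qquad|\Delta(n)+2|\le\epsilon\ \text{ if }\ m\in2\mathbb Z+1+[\eta,2\eta].$$
*In particular, $\Delta(n)$ has no limit when $k$ is large.*

This rests on one more value of $\mu$.

**Lemma 8.** *As $t$ decreases to $1$, $\mu(t)$ tends to $1/3$.*

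Proof: The theta graph with weights $0,0,1$ is $1$-admissible with $g=0$. So $\mu(1)\ge1/3$.

Conversely, fix a positive integer $H$ and let $0<\eta\le2^{-H}$. Take a $(1+\eta)$-admissible weighting with $\langle z\rangle\ge0$. Then $\langle g\rangle\le2$. Define integer-valued functions by $\Gamma_0=0$ and
$$\Gamma_{h+1}(e)=\big(z(Le)+z(Re)-1+\Gamma_h(Le)+\Gamma_h(Re)\big)_+ .$$
They increase with $h$, and induction gives $\Gamma_h\le g+(2^h-1)\eta$. So $\langle\Gamma_{h+1}-\Gamma_h\rangle\le3/H$ for some $h<H$.

At a vertex with outgoing edges $e_1,e_2,e_3$, let $A=\sum_i(z(e_i)+\Gamma_h(e_i))$. Since $A$ is an integer,
$$\sum_i\Gamma_{h+1}(\bar e_i)\ge(2A-3)_+\ge A-1 .$$
Averaging over vertices gives $\langle z\rangle\le1/3+3/H$. Now let $H\to\infty$. ∎

Proof of Theorem 6: The function $12\mu(t)-6t$ has period $2$. By (12), it tends to $0$ as $t$ decreases to $0$. By Lemma 8, it tends to $-2$ as $t$ decreases to $1$. Choose $\eta$ small, and apply Theorem 5 with $\eta/2$ in place of $\epsilon$. ∎

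## References

[1] C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991), 109–150.

[2] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

[3] D. Calegari, *Stable commutator length is rational in free groups*, J. Amer. Math. Soc. 22 (2009), 941–961.

[4] D. Calegari and J. Maher, *Statistics and compression of scl*, Ergodic Theory Dynam. Systems 35 (2015), 64–110.

[5] D. Calegari and A. Walker, *Random rigidity in the free group*, Geom. Topol. 17 (2013), 1707–1744.

[6] M. Culler, *Using surfaces to solve equations in free groups*, Topology 20 (1981), 133–145.

[7] B. Derrida and R. B. Griffiths, *Directed polymers on disordered hierarchical lattices*, Europhys. Lett. 8 (1989), 111–116.

[8] N. Heuer and C. Löh, *Simplicial volume of one-relator groups and stable commutator length*, arXiv:1911.02470.

[9] Y. Ollivier, *Sharp phase transition theorems for hyperbolicity of random groups*, Geom. Funct. Anal. 14 (2004), 595–679.

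[10] R. Sharp, *Local limit theorems for free groups*, Math. Ann. 321 (2001), 889–904.
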